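\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\unth}{\underline{\theta}}
\newcommand{\D}{\mathcal{D}}
\let\phi\varphi

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A short proof of super-linear spreading in the cane toads equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorems of Bouin, Henderson and Ryzhik on the cane toads equations with unbounded motility: the sharp front position $\frac43t^{3/2}$ in the local model, and upper and lower bounds of order $t^{3/2}$ in the non-local model. The proof compares the solution with two explicit functions, the exponential of an affine function from above and a power of a product of two cosines from below.
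\end{abstract}

\section{Introduction}

Cane toads advance across Australia much faster today than when they were released, and the first to reach new territory are those with longer legs~\cite{Phillips}. A model for this effect was put forward in~\cite{Benichou}. Each individual has a position $x\in\R$ and a trait $\theta\ge\unth$, where $\unth>0$ is fixed. The trait is the diffusivity in $x$, and it diffuses in turn because of mutations. We write
\[
\Omega=\R\times[\unth,\infty),\qquad \D=\theta\,\partial_x^2+\partial_\theta^2 .
\]
When only individuals with the same trait compete, the density solves the local equation
\begin{equation}\label{eq:local}
u_t=\D u+u(1-u),\qquad u_\theta(t,x,\unth)=0 .
\end{equation}
When all individuals at the same position compete, it solves the non-local equation
\begin{equation}\label{eq:nonlocal}
n_t=\D n+n(1-\rho),\qquad \rho(t,x)=\int_{\unth}^\infty n(t,x,\theta)\,d\theta,\qquad n_\theta(t,x,\unth)=0 .
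\end{equation}
Throughout, the initial data are bounded, non-negative and non-zero. Solutions are understood in the usual sense: they are non-negative, classical for $t>0$, bounded on bounded time intervals, and take their initial values in $L^1_{\rm loc}(\Omega)$.

The front position $\frac43t^{3/2}$ was predicted in~\cite{BCM} by a formal Hamilton-Jacobi argument. For the local model, it was established by Bouin, Henderson and Ryzhik~\cite{BHR} with PDE methods, and by Berestycki, Mouhot and Raoul~\cite{BMR} with moment estimates for a branching diffusion. General diffusivities were studied with viscosity solutions in~\cite{HPS}. The paper~\cite{BHR} also proves acceleration for~\eqref{eq:nonlocal}. Our purpose is to give a short proof of both of its main theorems. The only result on parabolic equations that we use without proof is the strong maximum principle.

\subsubsection*{The local case}

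The first statement is \cite[Theorem~1.1]{BHR}.

\begin{theorem}[{\bf The spreading rate in the local model}]\label{thm:local}
Let $u$ solve~\eqref{eq:local} with compactly supported initial data. For every $m\in(0,1)$,
\begin{equation}\label{eq:thm1}
\lim_{t\to\infty}\frac{\max\{x: u(t,x,\theta)=m\text{ for some }\theta\ge\unth\}}{t^{3/2}}=\frac43 ,
\end{equation}
and the convergence is uniform for $m$ in compact subsets of $(0,1)$.
\end{theorem}

In~\cite{BHR}, the upper bound comes from the point-source solution of a Hamilton-Jacobi equation. That solution is defined through a cubic equation, and the super-solution has to be glued from three pieces to meet the boundary condition. We use instead a solution that is affine in $(x,\theta)$. Its exponential solves the linearized equation exactly, and its normal derivative has the right sign.

The lower bound in~\cite{BHR} is carried by the principal eigenfunction of a time-dependent operator on a moving ellipse. The main work there is to control the eigenvalue, the eigenfunction and their time derivatives, up to the boundary. We replace the eigenfunction by a high power of a product of cosines. The estimate then amounts to completing a square, which produces the Lagrangian of the trajectory with its sharp constant; see Lemma~\ref{lem:main}.

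\subsubsection*{The non-local case}

The same two functions give the second statement, in which $\max\emptyset=-\infty$.

\begin{theorem}[{\bf Spreading bounds in the non-local model}]\label{thm:nonlocal}
Let $n$ solve~\eqref{eq:nonlocal} with compactly supported initial data, and set $c_*=8/(3\sqrt{3\sqrt3})$. For every $m\in(0,1)$,
\begin{equation}\label{eq:thm2}
c_*(1-m)^{3/4}\le\limsup_{t\to\infty}\frac{\max\{x:\rho(t,x)\ge m\}}{t^{3/2}}\le\frac43 .
\end{equation}
\end{theorem}

This contains \cite[Theorem~1.2]{BHR}: for any $\eps>0$, the left side is at least $c_*(1-\eps)$ at the level $m=c_\eps:=\min\{\eps,1/2\}$. The constant $c_*$ is not optimal. For front-like data, Calvez, Henderson, Mirrahimi and Turanova~\cite{CHMT} raised it to $\alpha^*\approx1.315$, and showed that this value is sharp in a weak sense. Their lower bound, like the one in~\cite{BCHK} for a model with mortality, again uses the moving eigenfunction.

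Several ingredients below are borrowed. The idea of moving a compactly supported sub-solution and then letting it grow at rest, both families of trajectories, and the argument by contradiction for~\eqref{eq:nonlocal} are taken from~\cite{BHR}, where the moving-domain strategy is credited to Roquejoffre. Explicit compactly supported sub-solutions that tolerate any drift below the KPP threshold go back to Berestycki, Hamel and Rossi~\cite{BHRossi} and Berestycki, Hamel and Nadin~\cite{BHN}; see also \cite[Lemma~A.1]{NR}. Our inequality~\eqref{eq:square} is a closed-form version of that device. Exponential-affine solutions are standard in the theory of affine diffusions~\cite{DFS}, and ours is an analytic counterpart of the Gaussian estimate for integrated Brownian motion in~\cite{BMR}. Our contribution is to show that these two explicit functions can replace the technical parts of the earlier proofs.

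Section~\ref{sec:HJ} introduces the affine solution and its characteristics. The upper bounds are proved in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}. Each of these two sections states one lemma, and both lemmas are proved in Section~\ref{sec:lemmas}.

\section{An affine Hamilton-Jacobi solution}\label{sec:HJ}

If $\psi$ is affine in $(x,\theta)$, then $U=e^{t-\psi}$ solves the linearized equation $U_t=\D U+U$ precisely when
\begin{equation}\label{eq:HJ}
\psi_t+\theta\psi_x^2+\psi_\theta^2=0 .
\end{equation}
Fix $T>0$. For $0\le t\le T$, put $s=1-t/T\in[0,1]$ and
\[
\psi(t,x,\theta)=\frac{x}{\sqrt T}+s\theta-\frac T3(1-s^3).
\]
We have $\psi_t=-\theta/T-s^2$, $\psi_x^2=1/T$ and $\psi_\theta=s$, so~\eqref{eq:HJ} holds. Therefore
\begin{equation}\label{eq:U}
U_t=\D U+U,\qquad U_\theta=-sU\le0,\qquad U(0,x,\theta)=e^{-x/\sqrt T-\theta}.
\end{equation}

The characteristic of $\psi$ that starts at the origin is defined by
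\[
\dot X_T=2\Theta_T/\sqrt T,\qquad\dot\Theta_T=2s,\qquad X_T(0)=\Theta_T(0)=0 .
\]
It is the optimal trajectory of~\cite{BHR}. Integration gives $\Theta_T=T(1-s^2)$, and hence
\begin{equation}\label{eq:char}
X_T(T)=\frac43T^{3/2},\qquad
\frac{\dot X_T^2}{4\Theta_T}+\frac{\dot\Theta_T^2}{4}=(1-s^2)+s^2=1\quad\text{for }0<t\le T .
\end{equation}

\section{An upper bound}\label{sec:upper}

All our comparisons are instances of the following standard maximum principle. As the diffusivity is unbounded, we include its proof in Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:max}
Let $w\in C^{1,2}((t_0,t_1]\times\Omega)$ be bounded above, with $w_+(t,\cdot)\to0$ in $L^1_{\rm loc}(\Omega)$ as $t\downarrow t_0$. Assume that $w_\theta\ge0$ at $\theta=\unth$, and that $w_t-\D w\le w$ wherever $w>0$. Then $w\le0$.
\end{lemma}

\begin{prop}\label{prop:upper}
Let $g$ solve either~\eqref{eq:local} or~\eqref{eq:nonlocal}, with compactly supported initial data $g_0$. There is a constant $C$ such that
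\begin{equation}\label{eq:upper}
g(t,x,\theta)\le C\exp\Big\{\frac43(t+1)-\frac{|x|}{\sqrt{t+1}}-\frac{\theta}{t+1}\Big\}\qquad\text{for all }t>0,\ (x,\theta)\in\Omega.
\end{equation}
\end{prop}

\begin{proof}[{\bf Proof}]
Let $C=\sup_\Omega e^{|x|+\theta}g_0$, so that $g_0\le CU(0,\cdot)$ for every $T\ge1$. In both models $g_t-\D g\le g$. By~\eqref{eq:U}, Lemma~\ref{lem:max} applies to $w=g-CU$, and $g\le CU$ for $0<t\le T$. Given $t$, choose $T=t+1$. Then $s=1/(t+1)$, and~\eqref{eq:upper} follows for $x\ge0$. The symmetry $x\mapsto-x$ gives it for $x\le0$.
\end{proof}

Integration of~\eqref{eq:upper} in $\theta$ costs a factor of at most $t+1$. Consequently, if $u(t,x,\theta)\ge m$ for some $\theta$, or if $\rho(t,x)\ge m$, then
\begin{equation}\label{eq:front}
|x|\le\frac43(t+1)^{3/2}+\sqrt{t+1}\,\log\frac{C(t+1)}{m}.
\end{equation}
This proves the upper bounds in Theorems~\ref{thm:local} and~\ref{thm:nonlocal}.

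The estimate~\eqref{eq:upper} also shows that $\rho$ is continuous for $t>0$, and that the sets $\{u(t,\cdot)\ge m\}$ and $\{\rho(t,\cdot)\ge m\}$ are compact. Finally, $u$ and $n$ solve linear equations with the locally bounded coefficients $1-u$ and $1-\rho$. By the strong maximum principle, they are positive for $t>0$ and $\theta>\unth$.

\section{The lower bound}\label{sec:lower}

Given $\eps\in(0,1)$, set $p=1+4/\eps$ and $R=\pi p/2$, and define
\[
f(z)=\cos^p(z/p)\quad\text{for }|z|<R,\qquad f(z)=0\quad\text{for }|z|\ge R .
\]
Then $0\le f\le f(0)=1$, and $f\in C^2(\R)$ because $p>2$. To a $C^1$ trajectory $(X(t),\Theta(t))$ with $\Theta>0$ we attach a bump and a Lagrangian,
\[
\phi(t,x,\theta)=f\Big(\frac{x-X(t)}{\Theta(t)}\Big)\,f\big(\theta-\Theta(t)\big),\qquad
L(t)=\frac{\dot X(t)^2}{4\Theta(t)}+\frac{\dot\Theta(t)^2}{4}.
\]
The bump equals $1$ at $(X,\Theta)$ and is supported in the box $|x-X|\le R\Theta$, $|\theta-\Theta|\le R$. The main lemma says that a growth rate of $L+\eps$ is enough to carry it along.

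\begin{lemma}\label{lem:main}
There is $H>\unth+R$, depending only on $\eps$ and $\unth$, such that for every $C^1$ trajectory with $\Theta\ge H$ and $L\le1$,
\[
\phi_t-\D\phi\le(L+\eps)\,\phi\qquad\text{in }\Omega .
\]
\end{lemma}

The proof is in Section~\ref{sec:lemmas}. Since $H>\unth+R$, such a bump vanishes near $\theta=\unth$, and so it satisfies the Neumann condition.

\subsection{The local equation}

Let $x_m(t)=\max\{x:u(t,x,\theta)\ge m\text{ for some }\theta\ge\unth\}$.

\begin{prop}\label{prop:local}
For every $m\in(0,1)$, we have $\liminf_{t\to\infty}x_m(t)/t^{3/2}\ge4/3$.
\end{prop}

\begin{proof}[{\bf Proof}]
If $v\ge0$ satisfies $v_t-\D v\le v(1-v)$, then $w=v-u$ satisfies
\[
w_t-\D w\le(1-u-v)w\le w\qquad\text{wherever }w>0 .
\]
Thus Lemma~\ref{lem:max} lets us compare $v$ with $u$, or with a time shift of $u$. Fix $0<\eps<(1-m)/2$, take $H$ from Lemma~\ref{lem:main}, and put $\sigma=\sqrt{1-2\eps}$. By the positivity of $u$, there is $\delta\in(0,\eps]$ with
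\[
u(1,x,\theta)\ge\delta f(x/H)f(\theta-H)\qquad\text{in }\Omega .
\]

We first move the bump. For any $T>0$, consider on $[0,T]$ the trajectory
\[
X=\sigma^{3/2}X_T,\qquad\Theta=H+\sigma\Theta_T .
\]
It starts at $(0,H)$, and~\eqref{eq:char} gives $L\le\sigma^2=1-2\eps$. The function $v=\delta\phi$ is at most $\eps$, so Lemma~\ref{lem:main} yields $v_t-\D v\le(1-\eps)v\le v(1-v)$. By comparison,
\[
u(1+T,\cdot)\ge\delta\Phi,\qquad\text{where }\Phi=\phi(T,\cdot).
\]

We then let it grow at rest. The function $\Phi$ is the bump of a constant trajectory, for which $L=0$, so $-\D\Phi\le\eps\Phi$ by Lemma~\ref{lem:main}. Let $A$ solve $\dot A=A(1-\eps-A)$ with $A(0)=\delta$. Then $v=A(t)\Phi$ satisfies $v_t-\D v\le(1-A)v\le v(1-v)$, and therefore
\[
u(1+T+t,\cdot)\ge A(t)\Phi\qquad\text{for all }t\ge0 .
\]
As $A(t)\to1-\eps>m$, there is a time $\tau$, independent of $T$, with $A(\tau)\ge m$. Evaluating at $(X(T),\Theta(T))$, where $\Phi=1$, we find
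\[
x_m(1+T+\tau)\ge X(T)=\frac43(\sigma T)^{3/2}\qquad\text{for all }T>0 .
\]
Let $T\to\infty$, and then $\eps\to0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:local}}]
Proposition~\ref{prop:local} and~\eqref{eq:front} give $x_m(t)/t^{3/2}\to4/3$. The convergence is uniform for $m\in[m_1,m_2]\subset(0,1)$, because $x_{m_2}\le x_m\le x_{m_1}$. By continuity, $u=m$ at any rightmost point of the compact set $\{u(t,\cdot)\ge m\}$. Hence $x_m(t)$ is the maximum that appears in~\eqref{eq:thm1}.
\end{proof}

\subsection{The non-local equation}

Here we compare within the linear equation $n_t-\D n=(1-\rho)n$, treating $\rho$ as a given coefficient. If the front were too slow, a bump could travel ahead of it and grow without bound.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:nonlocal}}]
Only the lower bound in~\eqref{eq:thm2} remains. If it fails, there is $c\in(0,c_*(1-m)^{3/4})$ such that, for all large $t$,
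\begin{equation}\label{eq:slow}
\rho(t,x)<m\qquad\text{for }x\ge ct^{3/2}.
\end{equation}
Choose $0<\eps<(1-m)/2$ so small that $\sigma=\sqrt{1-m-2\eps}$ satisfies $c_*\sigma^{3/2}>c$, and take $H$ from Lemma~\ref{lem:main}. Consider the trajectory
\[
X(t)=c_*(\sigma t)^{3/2},\qquad\Theta(t)=\frac{2\sigma t}{\sqrt3}.
\]
Since $c_*^2=64/(27\sqrt3)$, its Lagrangian is
\[
L=\frac{9\sqrt3}{32}\,c_*^2\sigma^2+\frac{\sigma^2}{3}=\sigma^2 .
\]
Fix $t_0>0$ so large that, for all $t\ge t_0$, we have~\eqref{eq:slow}, $\Theta(t)\ge H$, and $X(t)-R\Theta(t)\ge ct^{3/2}$. From the time $t_0$ on, $\rho<m$ on the support of $\phi$.

Let $v=\delta e^{\eps t}\phi$. By the positivity of $n$, we may choose $\delta>0$ such that $v\le n$ at $t=t_0$. Lemma~\ref{lem:main} gives
\[
v_t-\D v\le(\sigma^2+2\eps)v=(1-m)v\le(1-\rho)v\qquad\text{for }t\ge t_0 .
\]
Thus $w=v-n$ satisfies $w_t-\D w\le(1-\rho)w\le w$ wherever $w>0$, and Lemma~\ref{lem:max} shows that $v\le n$ for all $t\ge t_0$. Integrating in $\theta$ at $x=X(t)$, we obtain
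\[
m>\rho(t,X(t))\ge\delta e^{\eps t}\int_\R f(z)\,dz ,
\]
which is impossible for large $t$.
\end{proof}

\section{Proofs of the two lemmas}\label{sec:lemmas}

\subsection{Completing the square -- the proof of Lemma~\ref{lem:main}}

For $|z|<R$, put $q=\tan(z/p)$. Then $f'/f=-q$ and $f''/f=(1-1/p)q^2-1/p$. For any $a>0$ and $b\in\R$, maximizing over $q$ gives
\begin{equation}\label{eq:square}
-\frac{af''+bf'}{f}=\frac ap+bq-a\Big(1-\frac1p\Big)q^2\le\frac ap+\frac{p}{p-1}\cdot\frac{b^2}{4a}.
\end{equation}

Write $y=(x-X)/\Theta$ and $\eta=\theta-\Theta$. If $|y|\ge R$ or $|\eta|\ge R$, then $\phi$, $\phi_t$ and $\D\phi$ all vanish. Otherwise, the chain rule and two applications of~\eqref{eq:square} yield
\begin{equation}\label{eq:bump}
\begin{split}
\frac{\phi_t-\D\phi}{\phi}
&=-\frac1{f(y)}\Big(\frac{\theta}{\Theta^2}f''(y)+\frac{\dot X+y\dot\Theta}{\Theta}f'(y)\Big)-\frac{f''(\eta)+\dot\Theta f'(\eta)}{f(\eta)}\\
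&\le\frac1p\Big(\frac{\theta}{\Theta^2}+1\Big)+\frac{p}{p-1}\Big(\frac{(\dot X+y\dot\Theta)^2}{4\theta}+\frac{\dot\Theta^2}{4}\Big).
\end{split}
\end{equation}
We have $\theta\le2\Theta\le\Theta^2$, because $\Theta>R>2$. Moreover, $L\le1$ implies that $|\dot\Theta|\le2$ and that $\xi:=|\dot X|/(2\sqrt\Theta)\le1$. Hence
\[
\frac{(\dot X+y\dot\Theta)^2}{4\theta}\le\frac{(|\dot X|+2R)^2}{4(\Theta-R)}
\le\frac{H}{H-R}\Big(\xi+\frac{R}{\sqrt H}\Big)^2\le\xi^2+\frac\eps8 ,
\]
where we fix $H>\unth+R$ so large that the last inequality holds for all $\xi\in[0,1]$. Since $p=1+4/\eps$, the right side of~\eqref{eq:bump} is at most
\[
\frac\eps2+\Big(1+\frac\eps4\Big)\Big(L+\frac\eps8\Big)\le L+\eps .
\]
This proves the lemma.\qed

\subsection{The maximum principle -- the proof of Lemma~\ref{lem:max}}

Let $B=e^{kt}(1+x^2+(\theta-\unth)^2)$. Then $B_\theta=0$ at $\theta=\unth$, and $\D B=2(\theta+1)e^{kt}$, so that $B_t-\D B\ge B$ if $k$ is large. For $\mu>0$, the function $z=(w-\mu B)_+$ is bounded and vanishes outside a compact subset of $\Omega$ that does not depend on $t$. Where $z>0$, we have $z_t-\D z\le z$. Multiplying by $z$ and integrating by parts, we get
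\[
\frac12\frac{d}{dt}\int_\Omega z^2\le\int_\Omega z^2-\int_\Omega(\theta z_x^2+z_\theta^2)-\int_\R(zw_\theta)(t,x,\unth)\,dx\le\int_\Omega z^2 .
\]
Since $\int_\Omega z^2\to0$ as $t\downarrow t_0$, Gronwall's inequality gives $z=0$. Letting $\mu\to0$ proves that $w\le0$.\qed

\end{document}
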